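\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\VT}{\langle VT\rangle}

\begin{document}
\title{Sensitivity guarantees for an IMBH search\\ that learns its glitch population}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Searches for intermediate-mass black hole (IMBH) binaries are limited by short noise transients whose population is not known in advance. We give a ranking statistic that learns this population from the data being searched. For two detectors with independent, identically distributed noise segments, we prove that no search at the same false alarm rate recovers a fraction of signals larger by more than an explicit amount, even if it is told the true noise distribution. The leading term is of order $\sqrt{D/N}$, where $D$ is the dimension of a model containing the noise and $N$ is the number of signal-like noise triggers. This order cannot be improved. In a solvable example with glitches of a preferred polarity, at a false alarm rate of 1 in 106 years, the sensitive volume is at least 6.5 times that of any search with the sign symmetry of the PyCBC-IMBH and IAS-HM rankings. The results are analytic, and no gain on detector data has been measured.
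\end{abstract}

\section{Introduction}\label{sec:intro}

The heaviest binary black holes seen by ground-based gravitational-wave detectors spend only a few cycles in band. GW190521, whose remnant is an IMBH, lasted about $0.1$\,s~\cite{gw190521}. Signals this short are easily imitated by instrumental glitches, so the reach of a search depends strongly on how it treats the noise.

The PyCBC-IMBH search addressed this with a targeted template bank and stricter vetoes, and gained a factor of 1.2--3 in sensitive volume-time $\VT$ over the broad PyCBC search~\cite{salient,chandra21}. Later searches added higher harmonics~\cite{chandra22,wadekar}. For IMBH binaries of mass ratio $1/4$, the IAS-HM pipeline gains about 15--150\% over its quadrupole-only version~\cite{mehta}. Learned corrections for non-Gaussian noise have been added more recently~\cite{pimpalkar}. Such gains are established by comparing particular pipelines, which leaves open how much a different search could still gain.

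If the noise distribution were known, the likelihood ratio would be the best ranking~\cite{biswas}. Building on Refs.~\cite{veitch,smith}, Ashton, Thrane and Smith proposed inferring the glitch population from all segments except the candidate's and marginalising over it~\cite{ashton}. Theirs is the closest earlier work, and our statistic has their leave-one-out form. Bayesian optimality, however, is an average over a prior on glitch populations. It does not bound the sensitivity lost for the population a detector actually has, at false alarm probabilities far below one per data set.

Here we obtain such a bound by choosing a convex noise model with a flat prior. The bound is finite-sample, holds for every noise distribution in the model, and compares our search with all others at once (Theorems~\ref{thm:main} and~\ref{thm:general}). It extends to additive glitches of arbitrary shape (Corollary~\ref{cor:any}). The PyCBC-IMBH and IAS-HM rankings obey no such bound (Proposition~\ref{prop:gain}), and no search obeys one of smaller order (Proposition~\ref{prop:lower}). We know of no earlier guarantee of this kind for a gravitational-wave search.

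\section{The leave-one-out IMBH search}\label{sec:search}

{\it Data model:} The data of two detectors are cut into $n\ge2$ segments of duration $\Delta$, written $x_0,\dots,x_{n-1}$ and $y_0,\dots,y_{n-1}$. A segment may be represented by its whitened strain or by filter outputs. Without a signal, all $2n$ segments are independent, with unknown positive densities $f_1$ and $f_2$ in the two detectors. We write $\E_0$ for expectation in this case.

An injection replaces $(x_0,y_0)$ by a draw from a known density $p(x,y)$, with marginals $p_1$ and $p_2$. We write $\E_1$ for the corresponding expectation, so that
\begin{equation}
\E_1[\,\cdot\,]=\E_0[L\,\cdot\,],\qquad L=\frac{p(x_0,y_0)}{f_1(x_0)f_2(y_0)} .
\end{equation}
The density $p$ is the coherent likelihood averaged over the target population, which may include higher harmonics, precession and eccentricity. We neglect injections that overlap a glitch. If these form a fraction $\kappa$, every recovered fraction below changes by at most $\kappa$.

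A \emph{search} is any function $\phi$ of all the data with values in $[0,1]$, giving the probability that segment $0$ is reported. Put $\alpha(\phi)=\E_0\phi$ and $\beta(\phi)=\E_1\phi$. The false alarm rate is $\alpha/\Delta$, and
\begin{equation}
\VT=\beta\,\VT_{\rm total},
\end{equation}
where $\VT_{\rm total}$ is the volume-time filled by the injections.

{\it Glitch model:} For detector $i$ we fix a compact convex set $\F_i$ of positive densities, of finite affine dimension $D_i$. The main example is the set of all mixtures of Gaussian noise with $D_i$ glitch sub-populations, each averaged over arrival time and over a range of waveforms. A density is \emph{covered} by $\F_i$ if it is at most $(1+\eta)q$ for some $q\in\F_i$, where $\eta\ge0$ is a fixed tolerance. We set
\begin{equation}
\delta_i=(1+\eta)\Big(1+\frac{D_i}{n}\Big)-1 .
\end{equation}
For $\eta=0$, covered means belonging to $\F_i$, and $\delta_i=D_i/n$.

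{\it Ranking:} Let $\nu_i$ be the uniform probability measure on $\F_i$. The noise density learned without segment $j$ is
\begin{equation}\label{eq:loo}
\hat f_{1,j}(x)=\frac{\int g(x)\prod_{l\ne j}g(x_l)\,d\nu_1(g)}{\int\prod_{l\ne j}g(x_l)\,d\nu_1(g)},
\end{equation}
and $\hat f_{2,k}$ is defined likewise. A pair of segments, coincident or time-shifted, is ranked by
\begin{equation}\label{eq:rank}
\hat L_{jk}=\frac{p(x_j,y_k)}{\hat f_{1,j}(x_j)\,\hat f_{2,k}(y_k)} .
\end{equation}
By Eq.~\eqref{eq:loo}, $1/\hat f_{1,j}(x_j)$ is the mean of $1/g(x_j)$ under the posterior given all $n$ segments. One log-concave posterior per detector therefore supplies every denominator.

{\it Accuracy of the learned noise:} Define
\begin{equation}
u_1=\frac{f_1(x_0)}{\hat f_{1,0}(x_0)},\qquad u_2=\frac{f_2(y_0)}{\hat f_{2,0}(y_0)},\qquad \Psi(v)=v+\frac1v-2=\frac{(v-1)^2}{v},
\end{equation}
and write $u=u_1u_2$ and $\Psi_i=\Psi(u_i)$. Then $\hat L_{00}=uL$.

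\begin{lemma}\label{lem:loo}
For every data set and every $q\in\F_1$,
\begin{equation}\label{eq:sum}
\sum_{j=0}^{n-1}\frac{q(x_j)}{\hat f_{1,j}(x_j)}\le n+D_1 .
\end{equation}
Every covered density $h$ satisfies $\E_0[h(x_0)/\hat f_{1,0}(x_0)]\le1+\delta_1$. If $f_1$ is covered, then $\E_0\Psi_1\le\delta_1$. The same holds for detector 2.
\end{lemma}

\begin{proof}
Let $\ell(g)=\prod_jg(x_j)$. For $0\le t<1$, the map $g\mapsto(1-t)g+tq$ sends $\F_1$ into itself and has Jacobian $(1-t)^{D_1}$. Hence
\[
(1-t)^{D_1}\int\ell\big((1-t)g+tq\big)\,d\nu_1(g)\le\int\ell\,d\nu_1 .
\]
The left side is a polynomial in $t$ and equality holds at $t=0$, so its derivative there is not positive:
\[
\sum_jq(x_j)\int\prod_{l\neq j}g(x_l)\,d\nu_1(g)-(n+D_1)\int\ell\,d\nu_1\le0 .
\]
Dividing by $\int\ell\,d\nu_1$ gives Eq.~\eqref{eq:sum}. Its $n$ terms have equal expectations, which gives the second claim. Taking $h=f_1$ gives $\E_0u_1\le1+\delta_1$. Finally, $\hat f_{1,0}$ is a probability density independent of $x_0$, so $\E_0[1/u_1]=1$.
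\end{proof}

The contraction used here comes from Blum and Kalai's analysis of universal portfolios~\cite{blum}. For a finite alphabet, the bound on $\E_0\Psi_1$ is a classical property of Laplace's rule. For arbitrary mixtures, Compton et al.~\cite{compton} recently obtained Kullback--Leibler risk of order $D/n$, with high-probability bounds as well, using an estimator built from coverings. We need the stronger $\chi^2$ risk, which is what $\E_0\Psi_1$ measures.

{\it Event significance:} Cyclic time slides produce all $n^2$ pairs $(j,k)$. A search is \emph{slide-calibrated with allowance $K$} if, for every data set, its values sum to at most $K$ over the $n^2$ separate cyclic shifts of the two data streams.

For an integer $1\le K\le n^2$, let $\tau$ be the $K$th largest $\hat L_{jk}$. Our search $\hat\phi_K$ reports segment $0$ if $\hat L_{00}>\tau$ and rejects it if $\hat L_{00}<\tau$. Ties receive a common probability that makes the sum over shifts exactly $K$. Shift invariance of the noise gives $\alpha(\hat\phi_K)=K/n^2$, whether or not the glitch model is correct.

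We also use the fixed-threshold search $\phi_\lambda$, in which a constant $\lambda>0$ replaces $\tau$ and ties are broken in any way.

\section{Sensitivity Comparison}\label{sec:results}

{\it Comparison with all other searches:} Let
\begin{equation}
s_i=\sup\frac{p_i}{f_i},\qquad S=\sup\frac{p}{f_1f_2},\qquad N_i=\frac n{s_i},\qquad N_{12}=\frac{n^2}{S}.
\end{equation}
Since $nf_i\ge N_ip_i$, the noise in detector $i$ contains on average $N_i$ segments distributed exactly like signals. Similarly, $N_{12}$ counts signal-like pairs among the slides. The search does not need to know these numbers.

\begin{theorem}\label{thm:main}
Suppose that $f_1$ and $f_2$ are covered and that $S<\infty$. Put
\begin{equation}\label{eq:eps}
X=2s_1\delta_1+2s_2\delta_2+S\delta_1\delta_2,\qquad \varepsilon=\sqrt X+X .
\end{equation}
(a) For every $K$ and every slide-calibrated search $\phi$ with allowance $K$,
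\begin{equation}
\beta(\phi)\le\beta(\hat\phi_K)+\varepsilon .
\end{equation}
(b) For every $\lambda>0$ and every search $\phi$,
\begin{equation}\label{eq:lagr}
\beta(\phi)\le\beta(\phi_\lambda)+\lambda\,[\alpha(\phi)-\alpha(\phi_\lambda)]+\varepsilon .
\end{equation}
In both parts $\phi$ may depend on $f_1$ and $f_2$.
\end{theorem}

By (b), any search whose false alarm rate is no higher than that of $\phi_\lambda$ gains at most $\varepsilon\VT_{\rm total}$ over it. This includes templated, unmodelled and machine-learning searches of the same data. For $\eta=0$,
\begin{equation}
X=\frac{2D_1}{N_1}+\frac{2D_2}{N_2}+\frac{D_1D_2}{N_{12}} .
\end{equation}
The bound does not depend on the false alarm rate. Part (a) holds down to $\alpha=1/n^2$, although each noise density is learned from only $n-1$ segments.

\begin{proof}
Write $\hat\phi$ for our search, and set $\tau=\lambda$ in case (b). We have
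\begin{equation}\label{eq:split}
\beta(\phi)-\beta(\hat\phi)=\E_0[\tau(\phi-\hat\phi)]+\E_0[(L-\tau)(\phi-\hat\phi)] .
\end{equation}
In case (b) the first term is $\lambda[\alpha(\phi)-\alpha(\hat\phi)]$. In case (a), $\tau$ is shift invariant, and it is integrable because $\E_0\tau\le n^2\E_0\hat L_{00}\le n^2S(1+\delta_1)(1+\delta_2)$. Averaging over shifts, as for permutation tests~\cite{lehmann}, gives $\E_0[\tau\phi]\le(K/n^2)\E_0\tau=\E_0[\tau\hat\phi]$. The first term is then not positive.

The integrand of the second term can be positive only if $L>\tau\ge\hat L_{00}$ or $L<\tau\le\hat L_{00}$. Call this event $\mathcal E$. The second term is at most the finite quantity
\begin{equation}\label{eq:R}
R=\E_0\big[\,|L-\tau|\,\mathbf 1_{\mathcal E}\big].
\end{equation}
On $\mathcal E$ we have $L>0$, and $\tau/L$ lies between $1$ and $u$. Since $\Psi$ increases away from $1$ on both sides,
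\[
(L-\tau)^2=L\tau\,\Psi(\tau/L)\le\tau\,L\,\Psi(u).
\]
The Cauchy--Schwarz inequality and $\tau\le L+|L-\tau|$ give
\begin{equation}\label{eq:self}
R^2\le\E_0[\tau\mathbf 1_{\mathcal E}]\;\E_0[L\Psi(u)]\le(1+R)\,\E_0[L\Psi(u)] .
\end{equation}
Expanding $(u_1+1/u_1)(u_2+1/u_2)$ shows that
\[
\Psi(u_1u_2)+\Psi(u_1/u_2)=2\Psi_1+2\Psi_2+\Psi_1\Psi_2 ,
\]
so the right side bounds $\Psi(u)$. As $\Psi_1$ involves only detector 1, integrating over $y_0$ and applying Lemma~\ref{lem:loo} gives
\[
\E_0[L\Psi_1]=\E_0\Big[\frac{p_1(x_0)}{f_1(x_0)}\Psi_1\Big]\le s_1\delta_1 ,
\]
and likewise for detector 2. Independence of the detectors gives $\E_0[L\Psi_1\Psi_2]\le S\delta_1\delta_2$. Thus $R^2\le(1+R)X$, and $R\le X/2+\sqrt{X^2/4+X}\le\sqrt X+X$.
\end{proof}

{\it Signals louder than the glitches:} If some signals are unlike any noise trigger, the $s_i$ are large and Eq.~\eqref{eq:eps} is uninformative. There are two remedies.

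The first is to upgrade an existing pipeline on a fixed region $G$ of pairs $(x_0,y_0)$ where noise triggers are plentiful. The proof uses only $\int p\le1$, so it applies to $p\mathbf 1_G$, with $s_i$ and $S$ computed from that restriction. Keep the pipeline's decisions outside $G$, and use $\phi_\lambda$ inside $G$ at the same false alarm probability. By (b), the result is within $\varepsilon$ of every search with that false alarm rate that agrees with the pipeline outside $G$, including the pipeline itself.

The second is to add $p_i$ to the glitch model, at the cost of at most one dimension. No supremum is then needed. Define
\begin{equation}
A_i=\inf_B\bigg\{\int_{B^c}p_i+\Big(\delta_i\int_B\frac{p_i^2}{f_i}\Big)^{1/2}\bigg\},
\end{equation}
where $B$ ranges over measurable sets of single-detector data.

\begin{theorem}\label{thm:general}
If $f_i$ and $p_i$ are covered for $i=1,2$, then Eq.~\eqref{eq:lagr} holds for every $\lambda>0$ and every search, with
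\begin{equation}
\varepsilon=3(A_1+A_2)+2(\delta_1+\delta_2)+\lambda\delta_1\delta_2 .
\end{equation}
\end{theorem}

For $\eta=0$ and any $N>0$, the choice $B=\{nf_i\ge Np_i\}$ bounds $A_i$ by $\sqrt{D_i/N}$ plus the fraction of signals outside $B$.

\begin{proof}
By Eq.~\eqref{eq:split} it suffices to bound $R$. On $\mathcal E$ we have $|L-\lambda|\le L|1-u|$, and $u>1$ exactly when $L<\lambda$. Hence
\begin{equation}\label{eq:two}
R\le\E_1(1-u)_++\E_1\big[(u-1)_+\mathbf 1_{L<\lambda}\big].
\end{equation}
We have $(1-u_i)_+\le1$ and $(1-u_i)_+^2\le\Psi_i$. Use the first bound on $B^c$, and the second with Cauchy--Schwarz on $B$. This gives
\[
\E_1(1-u_i)_+=\E_0\big[(p_i/f_i)(1-u_i)_+\big]\le A_i .
\]
Since $(1-u)_+\le(1-u_1)_++(1-u_2)_+$, the first term of Eq.~\eqref{eq:two} is at most $A_1+A_2$.

Lemma~\ref{lem:loo} with $h=p_i$ gives $\E_1u_i\le1+\delta_i$. So $v_i=(u_i-1)_+$ satisfies $\E_1v_i\le\delta_i+A_i$. Also $v_1v_2\le v_1+v_2+(v_1-1)_+(v_2-1)_+$ and $(v_i-1)_+\le\Psi_i$. Therefore
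\[
(u-1)_+\le v_1+v_2+v_1v_2\le2v_1+2v_2+\Psi_1\Psi_2 .
\]
Finally, $\E_1[\Psi_1\Psi_2\mathbf 1_{L<\lambda}]\le\lambda\E_0[\Psi_1\Psi_2]\le\lambda\delta_1\delta_2$. Adding the terms proves the claim.
\end{proof}

{\it Glitches of unknown shape:} For segments of fixed dimension, no catalogue of glitch waveforms is needed in principle. Let $\gamma_\mu$ be the Gaussian density on $\mathbb R^d$ with mean $\mu$ and unit covariance.

\begin{corollary}\label{cor:any}
Fix $d$ and a signal-to-noise ratio $\rho$, and put
\[
m=\big\lceil\max(d,\,89\rho^2,\,\log_2(2n))\big\rceil,\qquad \delta=\frac1n\bigg[2\binom{m+d}{d}+1\bigg].
\]
There is a model $\F_1=\F_2$, depending only on $d$, $\rho$ and $n$, with the following property. Let $f_i$ and $p_i$ be any mixtures of the $\gamma_\mu$ with $|\mu|\le\rho$, where each $f_i$ gives weight at least $1/2$ to $\mu=0$. Then Eq.~\eqref{eq:lagr} holds with
\[
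\varepsilon=6\big(2e^{\rho^2}\delta\big)^{1/2}+4\delta+\lambda\delta^2 .
\]
\end{corollary}

Here $\delta=O((\log n)^d/n)$. The loss therefore vanishes uniformly over all such glitch and signal populations whenever $\lambda=o(n^2/(\log n)^{2d})$. The constants are far too large for numerical use.

\begin{proof}
We truncate a Taylor series, as is usual for Gaussian mixtures~\cite{ghosal}. Let
\[
b(x)=\gamma_0(x)\sum_{k>m}\frac{(\rho|x|)^k}{k!},\qquad
\tilde q_\mu(x)=e^{-|\mu|^2/2}\gamma_0(x)\sum_{k\le m}\frac{(\mu\cdot x)^k}{k!}+b(x).
\]
Then $\gamma_\mu\le\tilde q_\mu\le\gamma_\mu+2b$. For a standard Gaussian vector $Z$ and $k\ge d$,
\[
\E|Z|^k\le[d(d+2)\cdots(d+2k-2)]^{1/2}\le(3k)^{k/2}.
\]
Using $k!\ge(k/e)^k$ and $12e^2<89$, we find
\[
\int b\le\sum_{k>m}\big(e\rho\sqrt{3/k}\big)^k\le2^{-m}\le\frac1{2n}.
\]
So the densities $q_\mu=\tilde q_\mu/\int\tilde q_\mu$ satisfy $\gamma_\mu\le(1+1/n)q_\mu$.

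Take the convex hull of $\{q_\mu:|\mu|\le\rho\}$ as the model. It consists of normalised densities in the span of $b$ and of $\gamma_0$ times the monomials of degree at most $m$. It is thus compact, with affine dimension at most $\binom{m+d}{d}$. It covers $f_i$ and $p_i$ with $\eta=1/n$, so $\delta_i\le\delta$. By convexity, $\int p_i^2/f_i\le2\sup_{|\mu|\le\rho}\int\gamma_\mu^2/\gamma_0=2e^{\rho^2}$. Apply Theorem~\ref{thm:general} with $B=\mathbb R^d$.
\end{proof}

{\it Gain over the PyCBC-IMBH and IAS-HM rankings:} Call a search \emph{sign-blind} if its decision is unchanged when $(x_0,y_0)$ is replaced by $(-x_0,-y_0)$. The PyCBC-IMBH ranking has this symmetry, since it depends on re-weighted signal-to-noise ratios and on relative times, phases and amplitudes (Eq.~(11) of Ref.~\cite{chandra21}). So does the IAS-HM ranking (Eqs.~(15) and~(16) of Ref.~\cite{wadekar}). Its noise correction uses squared signal-to-noise ratios, and its coherent score averages over the polarisation angle, a $\pi/2$ rotation of which reverses the strain. Either ranking gives a sign-blind search when its threshold is set from the other segments.

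Glitches need not share the symmetry. In a month of third-observing-run data, Bondarescu, Lundgren and Macas found that Livingston tomte glitches have essentially one polarity. They also found matches of 0.8--0.9 between tomtes and binary templates, peaking at total masses of 160--200\,$M_\odot$~\cite{antiglitch}.

To isolate this effect, let each segment be one signed matched-filter output. Signals have amplitude 8 in both detectors and a random common sign. Glitches imitate them perfectly in one detector at a time, with polarity ratios $r_i\ge1$:
\begin{align}
p(x,y)&=\tfrac12\big[\gamma_8(x)\gamma_8(y)+\gamma_{-8}(x)\gamma_{-8}(y)\big],\\
f_i&=[1-(1+r_i)w]\,\gamma_0+w\,\gamma_{-8}+r_iw\,\gamma_8 .
\end{align}
Take $w=4.5\times10^{-6}$, with $(1+r_i)w\le1$. Take $n=10^8$ and $\Delta=0.1$\,s, which is 116 days of data. The allowance $K=3\times10^5$ gives $\alpha=3\times10^{-11}$, or one false alarm in 106 years. Our search uses the convex hull of $\gamma_0,\gamma_8,\gamma_{-8}$. It is told neither the glitch rates nor the preferred sign.

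\begin{proposition}\label{prop:gain}
In this example $\beta(\hat\phi_K)\ge0.379$, while every sign-blind search with $\alpha\le3\times10^{-11}$ has $\beta\le1.482/(1+r_1r_2)$. The gain in $\VT$ is at least $(1+r_1r_2)/4$.
\end{proposition}

\begin{table}[ht]
\centering
\caption{Bounds from Proposition~\ref{prop:gain} at a false alarm rate of 1 in 106 years. They refer to the idealised example and are not measurements.}\label{tab:gain}
\medskip
\begin{tabular}{ccccc}
\toprule
$r_1$ & $r_2$ & $\beta$, sign-blind & $\beta$, this search & $\VT$ ratio\\
\midrule
1 & 15 & $\le0.093$ & $\ge0.379$ & $\ge4$\\
1 & 25 & $\le0.057$ & $\ge0.379$ & $\ge6.5$\\
10 & 10 & $\le0.015$ & $\ge0.379$ & $\ge25$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}
A sign-blind search recovers signals of either sign with the same probability $\beta$. Coincident glitches of equal sign occur with probability $w^2(1+r_1r_2)$, and each such pair is distributed exactly like a signal of that sign. Hence $\alpha\ge w^2(1+r_1r_2)\beta$, which is the upper bound.

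For our search, $\delta_i=2/n$, $s_i\le1/(2w)$ and $S\le1/(2w^2)$. Thus $X<0.0089$ and $\varepsilon<0.104$. Compare it with the search $\phi$ that reports segment $0$ when $x_0<-5$, $y_0<-5$, and each detector has at most 547 segments below $-5$. This search is slide-calibrated because $547^2\le K$.

Let $\Phi$ be the standard normal distribution function. A noise segment falls below $-5$ with probability at most $w+\Phi(-5)<4.79\times10^{-6}$. The number of such segments in one detector is binomial with mean below 479. By the Chernoff bound, it reaches 547 with probability at most $\exp[-68^2/(2\cdot547)]<0.015$. Therefore
\[
\beta(\phi)\ge\tfrac12\,\Phi(3)^2\,(0.985)^2>0.483 ,
\]
and Theorem~\ref{thm:main}(a) gives $\beta(\hat\phi_K)\ge0.483-0.104=0.379$.
\end{proof}

Table~\ref{tab:gain} lists some cases. No change of template bank or veto can close this gap while preserving the symmetry. A classifier trained on signed strain may escape Proposition~\ref{prop:gain}, but it remains subject to Theorem~\ref{thm:main}.

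{\it Limit on further improvement:} The order $\sqrt{D/N}$ in Theorem~\ref{thm:main}(b) is unavoidable for a search that has to learn the noise.

\begin{proposition}\label{prop:lower}
Let $1\le D\le N\le n/6$ be integers. There are a signal density, a threshold $\lambda$, and models with $D_1=D$ and $D_2=0$, all of whose members have $N_1,N_2\ge N$, with the following property. For every search there is a noise distribution in the model for which $\beta-\lambda\alpha$ falls short of its largest possible value by at least $\frac1{20}\sqrt{D/N}$.
\end{proposition}

For these models, Theorem~\ref{thm:main}(b) bounds the shortfall of $\phi_\lambda$ by $\sqrt{2D/N}+2D/N$.

\begin{proof}
We use Assouad's method~\cite{tsybakov}. Let $x\in\{0,\dots,D\}$ and $y\in\{0,1\}$. Put $a=2N/(nD)\le1/3$ and $t=\sqrt{D/(24N)}<1/2$. For $j=1,\dots,D$ set
\[
p(j,1)=\frac1D,\qquad f_1(j)=a(1+t\sigma_j),\qquad f_2(1)=\frac{2N}n,\qquad \lambda=\frac{n^2}{4N^2},
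\]
with $\sigma\in[-1,1]^D$ and the remaining noise probability on $0$. Then $f_1(0)\ge1/2$ and $N_1,N_2\ge N$.

At $(j,1)$ we have $p-\lambda f_1f_2=-t\sigma_j/D$, and elsewhere $p=0$. For $\sigma\in\{\pm1\}^D$, the best search therefore reports exactly the pairs $(j,1)$ with $\sigma_j=-1$. Any search falls short by at least $(t/D)\sum_je_j(\sigma)$, where $e_j$ is its probability of deciding otherwise when $(x_0,y_0)=(j,1)$.

If $\sigma$ and $\sigma'$ differ only in coordinate $j$, the corresponding densities satisfy
\[
\sum_x\Big(\sqrt{f_1(x)}-\sqrt{f_1'(x)}\Big)^2\le2at^2+2a^2t^2\le3at^2 .
\]
This squared Hellinger distance is subadditive over independent segments, and its square root bounds total variation. The two laws of the remaining segments thus differ in total variation by at most $\sqrt{3nat^2}=1/2$. Hence $e_j(\sigma)+e_j(\sigma')\ge1/2$. The shortfall averaged over $\sigma\in\{\pm1\}^D$ is at least $t/4\ge\frac1{20}\sqrt{D/N}$.
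\end{proof}

\section{Conclusion}

We have given an IMBH ranking whose sensitive volume is within an explicit margin of the best attainable at the same false alarm rate, without prior knowledge of the glitch rates. The margin has the best possible order. In an example motivated by the polarity of tomte glitches, the ranking exceeds by a large factor every search that shares the sign symmetry of PyCBC-IMBH and IAS-HM.

These are theorems about a model of the data, and they fall short of a measured improvement. The factors in Table~\ref{tab:gain} assume a single signal amplitude and perfect mimicry, so they cannot be compared with the empirical gains of Refs.~\cite{salient,mehta}. We have treated two detectors and ignored signals that cross segment boundaries. Real glitch rates also vary in time~\cite{ashton26}, whereas our bounds assume identically distributed segments. Finally, the bounds are numerically useful only if the noise is covered by a model whose dimension is well below the number of signal-like triggers. An injection campaign on detector data is needed to find out how much of the gain carries over.

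\end{document}
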